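\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Symplectic suspension and Mahler's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Berezovik and Karasev that Mahler's conjecture is equivalent to a lower bound on the volume of symplectically self-polar convex bodies. The proof rests on one operation, the suspension of a self-polar body by an arbitrary centrally symmetric convex body.
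\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\mathbb R^n$ be a centrally symmetric convex body, $K=-K$, and let $K^\circ$ be its polar. Mahler \cite{mahler1939} conjectured that
\begin{equation}
\label{equation:mahler}
\vol K\cdot\vol K^\circ\ge\frac{4^n}{n!}.
\end{equation}
Artstein-Avidan, Karasev, and Ostrover \cite{ako2014} connected this problem to symplectic geometry, and Berezovik and Karasev \cite{bk2022} later found an equivalent symplectic form of it. To state their result, let $\omega$ be the standard symplectic form on $\mathbb R^{2n}$, and for a convex body $X\subset\mathbb R^{2n}$ with the origin in its interior put
\[
X^\omega=\{y\in\mathbb R^{2n}\mid \omega(x,y)\le 1\ \text{for all}\ x\in X\}.
\]
The body $X$ is \emph{symplectically self-polar} if $X=X^\omega$. Since $\omega(x,y)=\langle Jx,y\rangle$ for an orthogonal map $J$, we have $X^\omega=JX^\circ$. In particular, the Euclidean unit ball is symplectically self-polar. A sequence of positive numbers $c_n$ is \emph{sub-exponential} if $c_n^{1/n}\to 1$.

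\begin{theorem}[{Berezovik and Karasev, \cite[Theorem~1.2]{bk2022}}]
\label{theorem:main}
The following are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{equation:mahler} holds for all $n$ and all centrally symmetric convex bodies $K\subset\mathbb R^n$.
\item[(b)] For all $n$, every symplectically self-polar body $X\subset\mathbb R^{2n}$ has $\vol X\ge 2^n/n!$.
\item[(c)] There is a sub-exponential sequence $c_n$ such that, for all $n$, every symplectically self-polar body $X\subset\mathbb R^{2n}$ has $\vol X\ge c_n2^n/n!$.
\end{itemize}
\end{theorem}

The proof in \cite{bk2022} goes through the Lagrangian $\ell_2$-sum $K\oplus_2K^\circ$. It uses the duality of $\ell_p$-sums, the expression of their volumes by the gamma function, and Stirling's formula in both directions. The resulting sub-exponential losses are then removed by two applications of the tensor power trick \cite{tao2008}, one for Mahler's inequality and one for self-polar bodies.

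The proof below needs no $\ell_p$-sums, no gamma function or Stirling's formula, and no separate argument for removing the losses. We attach $K$ to a self-polar body $X\subset\mathbb R^{2N}$ and obtain a self-polar body of dimension $2N+2n$. For large $N$ this multiplies the ratio of the two sides of (b) by at most
\[
(1+o(1))\,\frac{n!}{4^n}\vol K\cdot\vol K^\circ .
\]
If $K$ violated \eqref{equation:mahler}, then attaching it again and again would make this ratio decay exponentially, which (c) forbids.

\begin{remark}
For $K=[-1,1]$ our operation is, up to a linear symplectic change of coordinates, the \emph{symplectic $P$-suspension} of Berezovik \cite[Section~2]{berezovik2023}, who introduced it to build self-polar polytopes of minimal capacity. Our check of self-polarity and our slicing of the body are modeled on his. What we add is the extension to arbitrary $K$ and the observation that it proves (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is obtained as in \cite{bk2022}, by applying \eqref{equation:mahler} to $X$ itself, except that an elementary bound on $(2n)!$ gives the exact constant at once.
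\end{remark}

\begin{remark}
A proof of \eqref{equation:mahler} in all dimensions was recently announced in \cite{openai2026}. We make no use of it. The only fact from convexity that we need is $(K^\circ)^\circ=K$.
\end{remark}

The rest of this note has two parts.

\begin{itemize}
\item Section~\ref{section:suspension} defines the suspension, shows that it is self-polar, and bounds its volume.
\item Section~\ref{section:proof} deduces Theorem~\ref{theorem:main} and records two by-products of the argument.
\end{itemize}

\section{Suspension of self-polar bodies}
\label{section:suspension}

Throughout this section $K\subset\mathbb R^n$ and $X\subset\mathbb R^{2N}$ are centrally symmetric convex bodies. We write $\|\cdot\|_A$ for the norm with unit ball $A$, so that
\begin{equation}
\label{equation:norms}
\|p\|_{K^\circ}=\max_{q\in K}\,\langle q,p\rangle,\qquad
\|q\|_{K}=\max_{p\in K^\circ}\,\langle q,p\rangle,\qquad
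\|z'\|_{X^\omega}=\max_{z\in X}\,\omega(z,z').
\end{equation}
Points of $\mathbb R^{2N+2n}$ are written as $w=(q,p,z)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^{2N}$, and the standard symplectic form is then
\[
\omega(w,w')=\langle q,p'\rangle-\langle q',p\rangle+\omega(z,z').
\]

\begin{definition}
The \emph{suspension of $X$ by $K$} is the centrally symmetric convex body
\[
K\ltimes X=\left\{(q,p,z)\ \middle|\ \|q\|_K+\tfrac12\|p\|_{K^\circ}\le 1,\quad \|p\|_{K^\circ}+\|z\|_X\le 1\right\}\subset\mathbb R^{2N+2n}.
\]
\end{definition}

In other words, $(q,p,z)\in K\ltimes X$ if and only if
\begin{equation}
\label{equation:slices}
s=\|p\|_{K^\circ}\le 1,\qquad q\in\left(1-\frac s2\right)K,\qquad z\in(1-s)X.
\end{equation}

\begin{lemma}
\label{lemma:self-polar}
If $X$ is symplectically self-polar, then so is $Y=K\ltimes X$.
\end{lemma}

\begin{proof}
Let $w,w'\in Y$, and put $s=\|p\|_{K^\circ}$ and $t=\|p'\|_{K^\circ}$. Bounding each of the three terms of $\omega(w,w')$ with the help of \eqref{equation:slices} and $X=X^\omega$, we get
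\[
\omega(w,w')\le\left(1-\frac s2\right)t+\left(1-\frac t2\right)s+(1-s)(1-t)=1.
\]
Hence $Y\subseteq Y^\omega$.

Conversely, let $w'\in Y^\omega$. The body $Y$ contains the sets $\frac12K\times K^\circ\times\{0\}$ and $K\times\{0\}\times X$. By \eqref{equation:norms} and $X=X^\omega$, the maxima of $\omega(\cdot,w')$ over these two sets are
\[
\|q'\|_K+\tfrac12\|p'\|_{K^\circ}\qquad\text{and}\qquad\|p'\|_{K^\circ}+\|z'\|_X .
\]
Both are therefore at most $1$, which says that $w'\in Y$.
\end{proof}

\begin{lemma}
\label{lemma:volume}
For $N\ge1$ one has
\[
\vol(K\ltimes X)\le\frac{n!\,\vol K\cdot\vol K^\circ}{(2N)^n}\,\vol X .
\]
\end{lemma}

\begin{proof}
By \eqref{equation:slices}, the slice of $K\ltimes X$ over a point $p$ of norm $s\le 1$ lies in $K\times(1-s)X$, and the other slices are empty. Since $(1-s)^{2N}\le e^{-2Ns}$ for $0\le s\le 1$, Fubini's theorem gives
\[
\frac{\vol(K\ltimes X)}{\vol K\cdot\vol X}\le\int_{\mathbb R^n}e^{-2N\|p\|_{K^\circ}}\,dp
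=\int_0^\infty e^{-r}\vol\left(\frac{r}{2N}K^\circ\right)dr=\frac{n!\,\vol K^\circ}{(2N)^n}.
\]
The middle equality comes from writing $e^{-u}=\int_u^\infty e^{-r}\,dr$ with $u=2N\|p\|_{K^\circ}$ and integrating in $p$ first.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

\emph{From} (a) \emph{to} (b). Let $X=X^\omega\subset\mathbb R^{2n}$. For $x,y\in X$ we have $\omega(y,-x)=\omega(x,y)\le1$, so $-x\in X^\omega=X$. Thus $X$ is centrally symmetric and (a) applies to it. As $X=JX^\circ$ has the same volume as $X^\circ$, and $(2n)!\le(2\cdot4\cdots2n)^2=4^n(n!)^2$, we obtain
\[
(\vol X)^2=\vol X\cdot\vol X^\circ\ge\frac{4^{2n}}{(2n)!}\ge\left(\frac{2^n}{n!}\right)^2 .
\]

\emph{From} (b) \emph{to} (c). Take $c_n=1$.

\medskip
\emph{From} (c) \emph{to} (a). Fix a centrally symmetric convex body $K\subset\mathbb R^n$. Let $X_1$ be the Euclidean unit ball of $\mathbb R^{2n}$ and let $X_{m+1}=K\ltimes X_m$. By Lemma~\ref{lemma:self-polar}, every $X_m\subset\mathbb R^{2mn}$ is symplectically self-polar. Put
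\[
\theta=\frac{n!}{4^n}\vol K\cdot\vol K^\circ,\qquad a_m=\frac{(mn)!}{2^{mn}}\vol X_m .
\]
Lemma~\ref{lemma:volume} with $N=mn$, together with $(mn+n)!/(mn)!\le(mn+n)^n$, gives
\[
\frac{a_{m+1}}{a_m}\le\frac{(mn+n)^n}{2^n}\cdot\frac{4^n\theta}{(2mn)^n}=\left(\frac{m+1}{m}\right)^n\theta .
\]
The product of these inequalities telescopes, and (c) yields
\begin{equation}
\label{equation:decay}
c_{mn}\le a_m\le a_1\,m^n\,\theta^{m-1}.
\end{equation}
Take $m$th roots and let $m\to\infty$ with $n$ fixed. The left end tends to $1$ and the right end tends to $\theta$. Hence $\theta\ge1$, which is \eqref{equation:mahler}. \qed

\begin{remark}
The argument matches the two problems for every base of the exponent, whether or not the inequalities in question are true. For any $b>0$, the theorem remains valid with $(2b)^n$ in place of $4^n$ in (a) and $b^n$ in place of $2^n$ in (b) and (c). Indeed, the first step becomes $(\vol X)^2\ge(2b)^{2n}/(2n)!\ge(b^n/n!)^2$. In the last step the left end of \eqref{equation:decay} becomes $c_{mn}(b/2)^{mn}$, whence $\theta\ge(b/2)^n$.
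\end{remark}

\begin{remark}
Unlike the $\ell_2$-sum, the suspension takes polytopes to polytopes, and so it is enough to assume (c) for symplectically self-polar \emph{polytopes}. To see this, note that the proof of Lemma~\ref{lemma:self-polar} also works for $N=0$ and $X=\{0\}$. If $K$ is a polytope and we start from $X_1=K\ltimes\{0\}$ instead of the ball, then all the $X_m$ are polytopes. This gives \eqref{equation:mahler} for centrally symmetric polytopes, and the general case follows by approximation.
\end{remark}

\end{document}
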